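# The exact order, growth and smoothness of Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalang and Humeau proved that a Lévy white noise is a tempered distribution if and only if it has a positive absolute moment. We determine, for each individual Schwartz seminorm, exactly when the noise is continuous for that seminorm. We also give explicit necessary and sufficient conditions on the Lévy triplet for membership in each polynomially weighted Besov or Triebel–Lizorkin space. The results cover every triplet, every dimension and all critical parameter values. In particular, they settle the two cases left open by Aziznejad and Fageot.

## 1. Introduction

Let $w$ be the Lévy white noise on $\mathbb R^d$ with triplet $(\gamma,\sigma,\nu)$, where $(\sigma,\nu)\ne(0,0)$. For bounded, compactly supported $f$,

$$w(f)=\gamma\int f+\sigma W(f)+\iint_{|x|\le1}xf(y)\,\widetilde\Pi(dy,dx)+\iint_{|x|>1}xf(y)\,\Pi(dy,dx).\tag{1}$$

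Here $W$ is Gaussian white noise, $\Pi=\sum_i\delta_{(y_i,x_i)}$ is an independent Poisson measure with intensity $dy\,\nu(dx)$, and $\widetilde\Pi$ is its compensated version.

As in [DH], we realize $w$ as the derivative $\partial_1\cdots\partial_d$ of a locally bounded Lévy field. It is then a distribution of order at most $d$, and (1) holds almost surely for each $f\in C_c^d$, by [DH, Lemma 3.6] and approximation.

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $A^s_{p,q}$ denote either the Besov space $B^s_{p,q}(\mathbb R^d)$ or the Triebel–Lizorkin space $F^s_{p,q}(\mathbb R^d)$. The parameters are $s\in\mathbb R$ and $0<p,q\le\infty$, with $p<\infty$ in the $F$ case. For $\rho\in\mathbb R$, put

$$A^s_{p,q}(\rho)=\{u:\langle\cdot\rangle^{-\rho}u\in A^s_{p,q}\},\qquad A^s_{p,q,\rm loc}=\{u:\chi u\in A^s_{p,q}\text{ for all }\chi\in C_c^\infty\}.$$

### 1.1. Previous results

Dalang and Humeau [DH, Theorem 3.13], working on the orthant $\mathbb R_+^d$, proved that the noise is almost surely tempered if $\int_{|x|>1}|x|^\varepsilon\nu(dx)<\infty$ for some $\varepsilon>0$, and almost surely not tempered otherwise. Sufficiency goes back to Fageot, Amini and Unser [FAU]. Fageot [F] later gave another proof.

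The strongest explicit refinement I know for general Lévy white noise is due to Aziznejad and Fageot [AF], who improved [FFU, FUW]. For tempered $w$, define

$$\tau_p=\sup\{s:w\in B^s_{p,p}(\rho)\text{ for some }\rho\},\qquad \rho_p=\inf\{\rho:w\in B^s_{p,p}(\rho)\text{ for some }s\}.$$

Our sign convention for $\rho$ is opposite to theirs. Let $p_{\max}=\sup\{a:\int_{|x|>1}|x|^a\nu(dx)<\infty\}$. For $\nu\ne0$, their main theorem gives

$$\frac d{\max(p,\beta_\infty)}-d\le\tau_p\le\frac d{\max(p,\underline\beta_\infty)}-d,\qquad \rho_p\le\frac d{\min(p,p_{\max})}.$$

Here $\underline\beta_\infty\le\beta_\infty$ are the lower and upper Blumenthal–Getoor indices, with any drift removed in the finite variation case. They prove equality in the last bound when $p<2$, $p$ is an even integer, or $p=\infty$. Their theorem leaves open the value of $\tau_p$ when its two bounds differ, and the value of $\rho_p$ for the other $p$. It does not decide membership at the critical values.

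Endpoint results are known for Gaussian noise and for stable processes [CKR, V]. Griffiths and Riedle [GR] characterize Lévy measures on $B^s_{p,p}(\rho)$, $1<p<\infty$, by series over a wavelet basis, and apply this to stable and diagonal cylindrical processes.

### 1.2. New results

For an integer $m\ge0$ and $\rho\in\mathbb R$, let $\mathcal S'_{m,\rho}$ be the space of distributions $u$ such that

$$|u(\varphi)|\le C\max_{|\eta|\le m}\sup_y\langle y\rangle^\rho|\partial^\eta\varphi(y)|\qquad(\varphi\in C_c^\infty).$$

Its norm is the best constant $C$. The union of these spaces is $\mathcal S'$.

**Theorem 1.** *The event $\{w\in\mathcal S'_{m,\rho}\}$ has probability one if both conditions below hold, and probability zero otherwise.*

1. *$\rho>d$ and $\int_{|x|>1}|x|^{d/\rho}\nu(dx)<\infty$.*
2. *One of the following holds:*
   - *$m>d/2$;*
   - *$m=d/2$, $\sigma=0$ and $\int_{|x|\le1}x^2\log(1/|x|)\,\nu(dx)<\infty$;*
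   - *$m<d/2$, $\sigma=0$ and $\int_{|x|\le1}|x|^{d/(d-m)}\nu(dx)<\infty$.*

*The same statement holds for the noise on $\mathbb R^d_+$ considered in [DH].*

Taking the union over $m$ and $\rho$ recovers the Dalang–Humeau theorem. Moreover, [DH, Corollary 2.11 and Remark 3.16] introduces the least random integer $n$ for which the noise lies in $\mathcal S'_{n,n}$. By Theorem 1 this integer is deterministic: it is the least $n>d$ with $\int_{|x|>1}|x|^{d/n}\nu(dx)<\infty$.

To state the full classification, put

$$T(r)=\nu(\{|x|>r\}),\qquad V(r)=\sigma^2+\int_{|x|\le r}x^2\nu(dx),\qquad L^q_*=L^q\big((0,1),dr/r\big),$$

and define, with $\Lambda_\lambda(0)=0$,

$$\Lambda_\lambda(b)=\begin{cases}b^\lambda,&0<\lambda<1,\\ b\log(e+1/b),&\lambda=1,\\ b,&1<\lambda\le\infty.\end{cases}$$

For $0<\alpha\le2$, define two conditions by the following table.

| | $\mathsf B(\alpha,q)$ | $\mathsf F(\alpha,q)$ |
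|---|---|---|
| $\alpha<2$ | $\sigma=0$ and $rT(r)^{1/\alpha}\in L^q_*$ | $\sigma=0$ and $\Lambda_{q/\alpha}(r^\alpha T(r))\in L^1_*$ |
| $\alpha=2$, $q<\infty$ | $V^{1/2}\in L^q_*$ | $V^{1/2}\in L^q_*$ |
| $\alpha=2$, $q=\infty$ | always true | $V(r)=O(1/\log\log(1/r))$ as $r\downarrow0$ |

**Theorem 2.** *Consider the following conditions on jumps, small scales and growth.*

- **(J)** *Either $\nu=0$; or $s<d/p-d$; or $A=B$, $s=d/p-d$, $q=\infty$ and $\int_{|x|\le1}|x|^{p\wedge2}\nu(dx)<\infty$.*
- **(S)** *If $s\ge-d/2$, then $p<\infty$ and, with $\alpha=d/(d+s)$, condition $\mathsf B(\alpha,q)$ holds when $A=B$, and $\mathsf F(\alpha,q)$ holds when $A=F$.*
- **(G)** *$\rho>d/p$ and $\int_{|x|>1}|x|^{d/\rho}\nu(dx)<\infty$.*

*Then:*

**(a)** *$\mathbb P(w\in A^s_{p,q,\rm loc})$ is one if (J) and (S) hold, and zero otherwise.*

**(b)** *$\mathbb P(w\in A^s_{p,q}(\rho))$ is one if (J), (S) and (G) hold, and zero otherwise.*

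Let $\beta=2$ if $\sigma\ne0$, and $\beta=\inf\{a>0:\int_{|x|\le1}|x|^a\nu(dx)<\infty\}$ otherwise. This is the upper index $\beta_\infty$ above.

**Corollary 3.** *If $w$ is tempered and $\nu\neq0$, then for every $0<p\le\infty$, almost surely,*

$$\tau_p=\frac d{\max(p,\beta)}-d,\qquad \rho_p=\frac d{\min(p,p_{\max})}.$$

Theorem 2 includes the Sobolev spaces $H^s_p=F^s_{p,2}$, $1<p<\infty$. For $d=1$, part (a) with $s-1$ in place of $s$ classifies the local path regularity of every Lévy process.

The two scales behave differently at the endpoint. For example, take $p<\alpha<2$, $s=d/\alpha-d$, $\sigma=0$, and

$$T(r)\asymp r^{-\alpha}(\log(1/r))^{-1}(\log\log(1/r))^{-2}\qquad(r\downarrow0).$$

Then $w\in B^s_{p,q,\rm loc}$ exactly when $q\ge\alpha$, whereas $w\in F^s_{p,q,\rm loc}$ exactly when $q>\alpha$.

**Sources of ideas.** The wavelet approach follows [FFU, AF], and the reduction of growth to i.i.d. sequences appears in [AF, F]. The function $h$ below comes from Pruitt [P]. The treatment of $\mathsf F(2,\infty)$ is modelled on the square-root boundary test of Bertoin, Doney and Maller [BDM]. The logarithm in $\Lambda_1$ parallels L. Schwartz's classical criterion for an independent $\alpha$-stable sequence to lie in $\ell^\alpha$. The endpoint in (J) parallels Bretagnolle's $p$-variation criterion.

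## 2. Preliminaries

Throughout, $N_j=2^{jd}$ and $f_{jk}=f(2^j\cdot-k)$, for $j\ge0$ and $k\in\mathbb Z^d$. We write $\theta=1+s/d$. Thus $s=d/p-d$ means $\theta=1/p$, and $s=-d/2$ means $\theta=1/2$. Implicit constants do not depend on $j,k,r$.

### 2.1. Function spaces

We use the following embeddings [T1, §§2.3.2, 2.7.1]. They pass directly to weighted and local spaces.

- **(E1)** If $s'<s$, then $A^s_{p,q}$ embeds in $B^{s'}_{p,q'}$ and, for $p<\infty$, in $F^{s'}_{p,q'}$, for every $q'$.
- **(E2)** If $p<p_1$ and $s-d/p=s_1-d/p_1$, then $B^s_{p,q}\hookrightarrow B^{s_1}_{p_1,q}$. If also $p_1<\infty$, then $F^s_{p,q}\hookrightarrow B^{s_1}_{p_1,p_1}$.

Test functions are pointwise multipliers, so $A^s_{p,q}(\rho)\subset A^s_{p,q,\rm loc}$.

Fix a sufficiently smooth tensor-product Daubechies basis. It has a scaling function $\phi$ and $2^d-1$ wavelets $\psi$, each with $\int\psi=0$. Put $\omega_{jk}=\langle2^{-j}k\rangle^{-\rho}$ and $k_j(y)=\lfloor2^jy\rfloor$. For an array $c=(c_{jk})$, define

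$$\|c\|_B=\Big\|\Big(N_j^{\theta-1/p}\|(\omega_{jk}c_{jk})_k\|_{\ell^p}\Big)_j\Big\|_{\ell^q},\qquad 
\|c\|_F=\Big\|\langle y\rangle^{-\rho}\big\|(N_j^\theta c_{j,k_j(y)})_j\big\|_{\ell^q}\Big\|_{L^p(dy)}.$$

The wavelet characterization of weighted spaces ([HT], [T2, Theorem 6.15]) states that

$$\|u\|_{A^s_{p,q}(\rho)}\asymp\|(\omega_{0k}u(\phi_{0k}))_k\|_{\ell^p}+\sum_\psi\|(u(\psi_{jk}))\|_A.\tag{2}$$

This characterizes membership among all distributions of order at most $d$, without assuming temperedness. Indeed, if the right side is finite, the wavelet series defines an element of $A^s_{p,q}(\rho)$. That element equals $u$, because the wavelet expansion of a test function converges in $C^d$ with supports in a fixed compact set. Formula (2) also shows that the events in Theorem 2 are measurable.

Translating the generators by an integer vector only relabels the basis. It preserves (2), by the Fefferman–Stein maximal inequality in the $F$ case. We may therefore assume that all generators are supported in $(R+1,2R)^d$ for some integer $R$. This gives two independence properties.

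- **(I1)** For fixed $j$, the variables $w(\psi_{jk})$, $k\in R\mathbb Z^d$, are i.i.d. The same holds for $\phi$.
- **(I2)** For fixed $y$, the variables $w(\psi_{j,k_j(y)})$, $j\ge0$, are independent. Indeed, the supports lie in the disjoint sets $y+2^{-j}(R,2R)^d$.

### 2.2. Moments and tails

Call $f$ *admissible* if it is bounded, compactly supported and not almost everywhere zero. Call $w$ *symmetric* if $\gamma=0$ and $\nu$ is symmetric. Set

$$w^{\le r}(f)=\sigma W(f)+\iint_{|x|\le r}xf(y)\,d\widetilde\Pi,\qquad w^{>r}(f)=\iint_{|x|>r}xf(y)\,d\Pi.$$

These variables are independent. If $\int f=0$ or $w$ is symmetric, their sum is $w(f)$ for every $r>0$.

Suppose $f$ is admissible and $\int f=0$. For a Borel set $I\subset[-1,1]$, put $Y=\iint_{x\in I}xf_{jk}(y)\,d\widetilde\Pi$ and $\nu_a=\int_I|x|^a\nu(dx)$. Then

$$\mathbb E|Y|^a\le C_{a,f}\begin{cases}\nu_a/N_j,&0<a\le2,\\(\nu_2/N_j)^{a/2}+\nu_a/N_j,&a\ge2.\end{cases}\tag{3}$$

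For $a\ge1$, these are the standard moment inequalities for compensated Poisson integrals; see [MR]. If $a<1$ and $\nu_a<\infty$, the compensator converges absolutely and vanishes, so (3) follows from subadditivity of $|x|^a$.

Define

$$h(r)=T(r)+\frac{V(r)}{r^2}=\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{x^2}{r^2}\Big)\nu(dx),\qquad a_j=\inf\{r>0:h(r)\le N_j\}.$$

The function $h$ is continuous and nonincreasing, and it vanishes at infinity. Hence $r<a_j$ if and only if $h(r)>N_j$. Also $h(a_j)=N_j$ whenever $a_j>0$.

**Lemma 4.** *Let $f$ be admissible and $c_j=w(f_{j0})$.*

*(a) If $\int f=0$, then $\mathbb P(|c_j|>r)\lesssim h(r)/N_j$.*

*(b) If $w$ is symmetric, there is $\kappa\in(0,1)$ such that, for all $j$ and $r>0$,*

$$\mathbb P(|c_j|>\kappa r)\ge\kappa\Big(1\wedge\frac{T(r)}{N_j}\Big),\qquad\mathbb P(|c_j|\ge\kappa a_j)\ge\kappa.$$

*Proof.* (a) We have $\mathbb P(w^{>r}(f_{j0})\ne0)\lesssim T(r)/N_j$. The centered variable $w^{\le r}(f_{j0})$ has variance $\|f\|_2^2V(r)/N_j$. Apply Chebyshev's inequality.

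(b) If $Y'$ is symmetric and independent of $Y$, then

$$\mathbb P(|Y+Y'|>t)\ge\tfrac12\mathbb P(|Y|>t).\tag{4}$$

Choose $\varepsilon>0$ such that $D=\{|f|>\varepsilon\}$ has positive measure. With probability at least $1-\exp(-|D|T(r)/N_j)$, the finite sum $w^{>r}(f_{j0})$ has a term of modulus greater than $\varepsilon r$. Given the locations and moduli of its jumps, their signs are independent and symmetric. Applying (4) conditionally gives the first bound.

For the second, assume $a=a_j>0$. If $T(a)\ge N_j/2$, use the first bound. Otherwise $a^2/2\le V(a)/N_j\le a^2$. Then $Y=w^{\le a}(f_{j0})$ satisfies

$$\mathbb EY^2\asymp a^2,\qquad \mathbb EY^4\le3(\mathbb EY^2)^2+\|f\|_\infty^2a^2\,\mathbb EY^2\lesssim a^4.$$

The Paley–Zygmund inequality and (4) finish the proof. ∎

**Lemma 5.** *Let $0<\alpha\le2$ and $\theta=1/\alpha$. Then $\mathsf B(\alpha,q)$ holds if and only if $(N_j^\theta a_j)_j\in\ell^q$.*

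*Proof.* For $q<\infty$,

$$\sum_jN_j^{\theta q}a_j^q=q\int_0^\infty r^{q-1}\sum_{j:N_j<h(r)}N_j^{\theta q}\,dr\asymp\int_{\{h>1\}}r^{q-1}h(r)^{\theta q}\,dr.$$

Similarly, $\sup_jN_j^\theta a_j\asymp\sup_{\{h>1\}}rh(r)^\theta$. Thus the sequence condition is equivalent to $r^\alpha h(r)\in L_*^{q/\alpha}$. Since $h\ge T$ and $h\ge V/r^2\ge\sigma^2/r^2$, this implies $\mathsf B(\alpha,q)$.

Conversely, suppose $\alpha<2$ and $\sigma=0$. A dyadic decomposition of the integral defining $V$ gives, with $b(r)=r^\alpha T(r)$,

$$r^\alpha h(r)\le4\sum_{i\ge0}2^{-i(2-\alpha)}b(2^{-i}r).\tag{5}$$

For $\alpha=2$ and $r<1$, a dyadic decomposition of $T$ gives

$$r^2h(r)\le V(r)+r^2T(1)+\sum_{i\ge0}4^{-i}V(2^{i+1}r)\mathbf 1_{\{2^ir<1\}}.$$

Under $\mathsf B(\alpha,q)$, the terms of the relevant series have geometrically decreasing $L_*^{q/\alpha}$ quasi-norms. Hence $r^\alpha h(r)\in L_*^{q/\alpha}$. ∎

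### 2.3. Independent sequences

Suppose an independent sequence $(Z_j)$ lies in $\ell^q$ with positive probability. The three-series theorem and the second Borel–Cantelli lemma give

$$\begin{cases}\sum_j\mathbb E[1\wedge|Z_j|^q]<\infty,&\text{if }q<\infty,\\ \sum_j\mathbb P(|Z_j|>M)<\infty\text{ for some }M>0,&\text{if }q=\infty.\end{cases}\tag{6}$$

**Lemma 6.** *Let $Z_n\ge0$, $n\in\mathbb Z^d$, be i.i.d. If $\rho>d/p$ and $\mathbb EZ_0^{d/\rho}<\infty$, then $(\langle n\rangle^{-\rho}Z_n)\in\ell^p$ almost surely. If $Z_0$ is unbounded, both conditions are necessary for this event to have positive probability.*

*Proof.* For sufficiency we may assume $p<\infty$. Take expectations in the bound

$$\sum_n1\wedge(z\langle n\rangle^{-\rho})^p\lesssim1+z^{d/\rho}.$$

For necessity, the sequence is bounded with positive probability, so (6) gives $\sum_n\mathbb P(Z_0>M\langle n\rangle^\rho)<\infty$. This forces $\rho>0$ and $\mathbb EZ_0^{d/\rho}<\infty$. If $p<\infty$, (6) also gives $\mathbb E[1\wedge Z_0^p]\sum_n\langle n\rangle^{-\rho p}<\infty$, so $\rho p>d$. ∎

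**Lemma 7.** *Let $0<p,q<\infty$, and let $Z=(Z_j)$ be independent. If*

$$\sum_j\mathbb E[1\wedge|Z_j|^q]<\infty\quad\text{and}\quad\sum_j\mathbb E\big[|Z_j|^p;|Z_j|>1\big]<\infty,$$

*then $\mathbb E\|Z\|_{\ell^q}^p<\infty$.*

*Proof.* The variable $L=\sum_j1\wedge|Z_j|^q$ satisfies $\mathbb Ee^L\le e^{2\mathbb EL}<\infty$. Also,

$$\|Z\|_{\ell^q}^p\le L^{p/q}\Big(1+\sum_j|Z_j|^p\mathbf 1_{\{|Z_j|>1\}}\Big).$$

Deleting the $j$th term of $L$ changes it by at most one and makes it independent of $Z_j$. The expectation is therefore at most $\mathbb E(1+L)^{p/q}\,\big(1+\sum_j\mathbb E[|Z_j|^p;|Z_j|>1]\big)$. ∎

## 3. The behaviour at a single point

By (I2), the following proposition describes the wavelet coefficients seen from a fixed point.

**Proposition 8.** *Let $0<\alpha\le2$, $\theta=1/\alpha$ and $0<q\le\infty$. Let $f$ be admissible with $\int f=0$. Let $X=(X_j)_{j\ge0}$ be independent, with $X_j$ distributed as $N_j^\theta w(f_{j0})$.*

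*(a) If $w$ is symmetric and $\mathbb P(X\in\ell^q)>0$, then $\mathsf F(\alpha,q)$ holds.*

*(b) If $\mathsf F(\alpha,q)$ holds, $T(1)=0$ and $0<p<\alpha$, then $\mathbb E\|X\|_{\ell^q}^p<\infty$.*

*Proof.* Under the hypotheses of (a), (6) and the second bound in Lemma 4(b) give $(N_j^\theta a_j)\in\ell^q$. By Lemma 5, $\mathsf B(\alpha,q)$ holds. This proves (a) when $\alpha=2$ and $q<\infty$. It also shows that $\sigma=0$ when $\alpha<2$.

**The case $\alpha<2$.** First let $q<\infty$, and put $\lambda=q/\alpha$ and $\Lambda=\Lambda_\lambda$. For a nonincreasing function $g:(0,\infty)\to[0,\infty)$, set

$$\Sigma(g)=\sum_{j\ge0}\int_0^1u^{q-1}\Big(1\wedge\frac{g(uN_j^{-\theta})}{N_j}\Big)du.$$

We claim that

$$\Sigma(g)<\infty\iff\int_0^1\Lambda(r^\alpha g(r))\frac{dr}r<\infty.\tag{7}$$

Substitute $r=uN_j^{-\theta}$, and write $z_j=N_jr^\alpha$ and $b=r^\alpha g(r)$. Then

$$\Sigma(g)=\int_0^1\sum_{j\ge0:\,z_j\le1}z_j^\lambda\Big(1\wedge\frac b{z_j}\Big)\frac{dr}r.$$

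Extending the sum to $j\in\mathbb Z$ adds $O(r^q)$, which is integrable. Splitting the extended sum at $z_j=b$ and summing the geometric series shows that it is comparable to $\Lambda(b\wedge1)$. When $\lambda=1$, every term with $b<z_j\le1$ equals $b$, which produces the logarithm.

Finally, by monotonicity of $g$, integrability of $\Lambda(b\wedge1)$ forces $r^\alpha g(r)\to0$ as $r\downarrow0$. The truncation at one can therefore be removed. This proves (7).

*Proof of (a).* If $q<\infty$, Lemma 4(b) and (6) give

$$\Sigma(T)\lesssim\sum_j\mathbb E[1\wedge|X_j/\kappa|^q]<\infty,$$

and (7) applies. If $q=\infty$, they give $\sum_jN_j^{-1}T(M'N_j^{-\theta})<\infty$ for some $M'$. By monotonicity, this is equivalent to $r^\alpha T(r)\in L^1_*$.

*Proof of (b).* Since $\mathsf F(\alpha,\infty)$ and $\mathsf F(\alpha,2)$ coincide, we may assume $q<\infty$. The function $\Lambda$ is increasing and subadditive, and

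$$\Lambda(\varepsilon b)\le2\varepsilon^{\min(\lambda,1/2)}\Lambda(b)\qquad(0<\varepsilon\le1).$$

Hence (5) gives $\Lambda(r^\alpha h(r))\in L^1_*$. By Lemma 4(a) and (7),

$$\sum_j\mathbb E[1\wedge|X_j|^q]\lesssim\Sigma(h)<\infty.$$

Next, $r^\alpha T(r)$ is bounded, and $b\lesssim\Lambda(b)$ on bounded sets. Thus $\int|x|^\alpha\nu(dx)<\infty$. For $u>0$, Lemma 4(a) now gives

$$\sum_j\mathbb P(|X_j|>u)\lesssim\int_0^1h(ut^\theta)\,dt\le\alpha u^{-\alpha}\int_0^\infty r^{\alpha-1}h(r)\,dr=C_\alpha u^{-\alpha}\int|x|^\alpha\nu(dx).$$

Since $p<\alpha$, it follows that $\sum_j\mathbb E[|X_j|^p;|X_j|>1]<\infty$. Lemma 7 proves (b).

**The case $\alpha=2$.** Put $r_j=N_j^{-1/2}$. Using an independent copy of the noise for each $j$, write $X_j=Y_j+U_j$, where

$$Y_j=N_j^{1/2}w^{\le r_j}(f_{j0}),\qquad U_j=N_j^{1/2}w^{>r_j}(f_{j0}).$$

The variance $v_j=\mathbb EY_j^2=\|f\|_2^2V(r_j)$ is nonincreasing in $j$. For $a>2$, summing a geometric series gives

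$$e_j(a):=N_j^{a/2-1}\int_{|x|\le r_j}|x|^a\nu(dx),\qquad\sum_je_j(a)\lesssim\int_{|x|\le1}x^2\nu(dx)<\infty.\tag{8}$$

Let $G$ be standard normal. For every $\Phi\in C^2$ with Lipschitz second derivative,

$$\sum_j\big|\mathbb E\Phi(Y_j)-\mathbb E\Phi(\sqrt{v_j}\,G)\big|<\infty.\tag{9}$$

To see this, use infinite divisibility to write $Y_j$ as a sum of $n$ i.i.d. centered variables. Each has variance $v_j/n$ and, by (3), third absolute moment $O((v_j/n)^{3/2}+e_j(3)/n)$. Following Lindeberg, replace them one at a time by Gaussians of the same variance. Taylor's formula bounds the total error by $C_\Phi(v_j^{3/2}n^{-1/2}+e_j(3))$. Letting $n\to\infty$ and using (8) proves (9).

*Proof of (a).* Only $q=\infty$ remains. By (4) and (6), $\sum_j\mathbb P(|Y_j|>M)<\infty$ for some $M$. Apply (9) to a smooth $\Phi$ with $\mathbf 1_{\{|x|>M+1\}}\le\Phi\le\mathbf 1_{\{|x|>M\}}$. This gives

$$\sum_j\mathbb P(\sqrt{v_j}\,|G|>M+1)<\infty.$$

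The terms are nonincreasing, so they are $O(1/j)$. Since $\mathbb P(|G|>t)\gtrsim e^{-t^2}$, we obtain $v_j=O(1/\log j)$. By monotonicity of $V$, this is $\mathsf F(2,\infty)$.

*Proof of (b).* Here necessarily $\sigma=0$. By (3) and $p<2$,

$$\sum_j\big(\mathbb P(U_j\ne0)+\mathbb E|U_j|^p\big)\lesssim\int\sum_{j:\,r_j<|x|}\big(r_j^2+r_j^{2-p}|x|^p\big)\nu(dx)\lesssim\int x^2\nu(dx).$$

Lemma 7 gives $\mathbb E\|U\|^p_{\ell^q}<\infty$ for every finite $q$, and hence also for $q=\infty$. It remains to treat $Y$.

If $q\le2$, then $\sum_jv_j^{q/2}<\infty$, so also $\sum_jv_j<\infty$. We have $\mathbb E|Y_j|^q\le v_j^{q/2}$ and $\mathbb E[|Y_j|^p;|Y_j|>1]\le v_j$. Lemma 7 applies.

If $2<q<\infty$, then (3) and (8) give $\mathbb E\|Y\|_{\ell^q}^q\lesssim\sum_j(v_j^{q/2}+e_j(q))<\infty$.

If $q=\infty$, then $v_j\lesssim1/\log(j+2)$. Take $\Phi(x)=(|x|-M)_+^3$. For large $M$,

$$\sum_j\mathbb E\Phi(\sqrt{v_j}\,G)\lesssim\sum_je^{-M^2/(2v_j)}<\infty.$$

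By (9), $\mathbb E\sup_j(|Y_j|-M)_+^3<\infty$. This completes the proof. ∎

## 4. Necessity in Theorem 2

We show that positive probability of membership implies the stated conditions.

If $w$ belongs to a vector space with positive probability, so does $w-w'$, where $w'$ is an independent copy. This difference is a symmetric Lévy white noise, with $T$ and $V$ replaced by $2T$ and $2V$. None of our conditions changes. We therefore assume that $w$ is symmetric.

**Growth.** Suppose $\mathbb P(w\in A^s_{p,q}(\rho))>0$. The variables $Z_n=|w(\phi_{0,Rn})|$ are i.i.d. They are unbounded, because every nondegenerate infinitely divisible law has unbounded support. By (2) and Lemma 6, $\rho>d/p$ and $\mathbb EZ_0^{d/\rho}<\infty$. Lemma 4(b) with $j=0$ gives $\mathbb P(Z_0>\kappa r)\ge\kappa(1\wedge T(r))$, and (G) follows.

**Localization.** Now suppose only that $\mathbb P(w\in A^s_{p,q,\rm loc})>0$. Fix a wavelet $\psi$ and put $c_{jk}=w(\psi_{jk})$. Let $E_n$ be the event that the array restricted to $2^{-j}k\in n+[0,1)^d$ has finite quasi-norm $\|\cdot\|_A$, with $\rho=0$.

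Applying (2) to cutoffs of $w$ gives $\mathbb P(\bigcap_nE_n)>0$. The events $E_n$, $n\in(2R+1)\mathbb Z^d$, are independent and have equal probability. Hence $\mathbb P(E_0)=1$.

**Besov spaces.** Let $K_j=R\mathbb Z^d\cap[0,2^j)^d$ and $Z_j=\|(c_{jk})_{k\in K_j}\|_{\ell^p}$. Then $|K_j|\asymp N_j$, the coefficients in $Z_j$ are i.i.d., and

$$(N_j^{\theta-1/p}Z_j)_j\in\ell^q\quad\text{almost surely}.\tag{10}$$

To prove (J), suppose $\nu\ne0$ and choose $r$ with $T(r)>0$. By Lemma 4(b), $\inf_j\mathbb P(Z_j>\kappa r)>0$. So $Z_j$ does not tend to zero in probability. By (10), either $\theta<1/p$, or $\theta=1/p$ and $q=\infty$.

In the second case, the moment condition needs proof only for $p<2$. Since $\sup_jZ_j<\infty$ almost surely, there is $\varepsilon>0$ such that, for all $j$,

$$\varepsilon\le\mathbb Ee^{-Z_j^p}\le\exp\big(-\tfrac12|K_j|\,\mathbb E[1\wedge|c_{j0}|^p]\big).$$

Lemma 4(b) therefore gives

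$$\sup_j\int_0^1r^{p-1}\big(N_j\wedge T(r)\big)\,dr<\infty.$$

By monotone convergence, $\int_{|x|\le1}|x|^p\nu(dx)<\infty$. This proves (J).

To prove (S), suppose $\theta\ge1/2$. If $p=\infty$, then (J) forces $\nu=0$. In that case $N_j^{1/2}Z_j$ is the maximum modulus of $|K_j|$ independent Gaussians of fixed positive variance. It tends to infinity in probability, contradicting (10). Hence $p<\infty$.

By Lemma 4(b) and Chebyshev's inequality, with probability $1-O(1/N_j)$ at least $\kappa|K_j|/2$ of the coefficients in $Z_j$ have modulus at least $\kappa a_j$. By Borel–Cantelli, almost surely $Z_j\gtrsim N_j^{1/p}a_j$ for all large $j$. Now (10) and Lemma 5 give $\mathsf B(\alpha,q)$.

**Triebel–Lizorkin spaces.** Take $p<p_1<\infty$. By (E2), $w\in B^{s_1}_{p_1,p_1,\rm loc}$ with positive probability. If $\nu\neq0$, the Besov case gives $s_1<d/p_1-d$, that is, $s<d/p-d$. This is (J).

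Suppose $\theta\ge1/2$. Since $\mathbb P(E_0)=1$, Fubini's theorem gives a point $y\in[0,1)^d$ such that $(N_j^\theta c_{j,k_j(y)})_j\in\ell^q$ almost surely. Property (I2) and Proposition 8(a) give $\mathsf F(\alpha,q)$. ∎

## 5. Sufficiency in Theorem 2

Assume (J), (S) and (G). We may suppose $p<\infty$. Indeed, if $p=\infty$, then $s<-d/2$. Choose a finite $P>\max(2,d/\rho)$ with $s+d/P<-d/2$. The three conditions hold for $B^{s+d/P}_{P,q}(\rho)$, which embeds in $B^s_{\infty,q}(\rho)$ by (E2).

We treat the four terms of (1) separately. For the first three, the scaling-function term in (2) has finite $p$th moment, because $\rho p>d$. The drift has no other nonzero coefficients.

Fix a wavelet $\psi$. For a component $u$ of the noise, put

$$S_j(u)=\sum_k\omega_{jk}^p|u(\psi_{jk})|^p.$$

We have $\sum_k\omega_{jk}^{2p}\le\sum_k\omega_{jk}^p\lesssim N_j$. At a given level, each coefficient is independent of all but boundedly many others. Thus, when the moments are finite,

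$$\mathbb ES_j(u)\lesssim N_j\mathbb E|u(\psi_{j0})|^p,\qquad\operatorname{Var}S_j(u)\lesssim N_j\mathbb E|u(\psi_{j0})|^{2p}.\tag{11}$$

We also use the fact that a sequence with bounded means and summable variances is almost surely bounded.

**Step 1: large jumps.** Suppose $T(1)>0$, and put $t=p\wedge1$. For $n\in\mathbb Z^d$, let

$$M_n=\Big(\sum_{y_i\in n+[0,1)^d,\ |x_i|>1}|x_i|^t\Big)^{1/t}.$$

If $K$ is the Poisson number of terms, then $M_n^{d/\rho}\le K^{d/(t\rho)}\sum|x_i|^{d/\rho}$. This is integrable by (G). Lemma 6 gives

$$\sum_n\langle n\rangle^{-\rho p}M_n^p<\infty\quad\text{almost surely}.\tag{12}$$

The function $\|\cdot\|_{\ell^p}^t$ is subadditive, and $\|(\psi_{jk}(y))_k\|_{\ell^p}\lesssim1$ uniformly in $y$. Hence the jumps in cube $n$ produce level-$j$ coefficients of $\ell^p$ quasi-norm $O(M_n)$. The support of each $\psi_{jk}$ meets boundedly many unit cubes, and $\omega_{jk}\asymp\langle n\rangle^{-\rho}$ for those cubes.

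It follows that $\sup_jS_j(w^{>1})$ is at most a constant times the sum in (12). The same argument applies to $\phi$. Thus $w^{>1}\in B^{d/p-d}_{p,\infty}(\rho)$, which is contained in $A^s_{p,q}(\rho)$ by (J) and (E1).

**Step 2: the Gaussian part.** By (11), $N_j^{p/2-1}S_j(W)$ has bounded mean and variance $O(1/N_j)$. Hence $W\in B^{-d/2}_{p,\infty}(\rho)$ almost surely. If $\sigma\ne0$, condition (S) forces either $s<-d/2$, or $A=B$, $s=-d/2$ and $q=\infty$. In both cases $\sigma W\in A^s_{p,q}(\rho)$.

For the remaining steps, assume $\gamma=\sigma=0$, $T(1)=0$ and $\nu\ne0$. Conditions (J) and (S) persist under this reduction. Write $S_j=S_j(w)$.

**Step 3: the case $\theta=1/p$ or $p\ge2$.** In either case $\int|x|^p\nu(dx)<\infty$. By (J) and (E1), it suffices to prove $\sup_jS_j<\infty$ almost surely. The variable

$$\Gamma=\sum_i\langle y_i\rangle^{-\rho p}|x_i|^p$$

has finite mean. If $p\le1$, the wavelet coefficients need no compensation, and subadditivity gives $S_j\lesssim\Gamma$.

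Suppose $p>1$, and split the jumps at $\varepsilon_j=N_j^{-1/8}$. By (3) and (11),

$$\mathbb ES_j(w^{\le\varepsilon_j})\lesssim1,\qquad\operatorname{Var}S_j(w^{\le\varepsilon_j})\lesssim N_j^{1-p}+\varepsilon_j^{2p-2}.$$

The variances are summable, so this sequence is almost surely bounded.

Let $n_{jk}$ count the jumps of modulus greater than $\varepsilon_j$ in the support of $\psi_{jk}$. Since $T(\varepsilon_j)\lesssim\varepsilon_j^{-2}$, it is Poisson with mean $O(N_j^{-3/4})$. Separating the cases $n_{jk}\le1$ and $n_{jk}\ge2$ gives

$$S_j(w^{>\varepsilon_j})\lesssim\Gamma+D_j,\qquad D_j=\sum_k\omega_{jk}^p\,n_{jk}^p\mathbf 1_{\{n_{jk}\ge2\}}.$$

Now $\mathbb ED_j\lesssim N_j\cdot N_j^{-3/2}$, which is summable. Hence $\sup_jS_j<\infty$ almost surely.

From now on, $p<2$ and $\theta<1/p$.

**Step 4: the case $\theta<1/2$.** Jensen's inequality and (11) give $\mathbb ES_j\lesssim N_j^{1-p/2}$. Thus $\mathbb E\|w\|^p_{B^{s'}_{p,p}(\rho)}<\infty$ for $s<s'<-d/2$. By (E1),

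$$\mathbb E\|w\|^p_{A^s_{p,q}(\rho)}<\infty.\tag{13}$$

Only the variance was used, so this estimate also holds with a Gaussian part.

**Step 5: the case $1/2\le\theta<1/p$ and $A=F$.** By (I2), for every $y$ the sequence $(N_j^\theta w(\psi_{j,k_j(y)}))_j$ has the law of $X$ in Proposition 8. Since $p<\alpha$, part (b) of that proposition gives

$$\mathbb E\|(w(\psi_{jk}))\|_F^p=\mathbb E\|X\|_{\ell^q}^p\int\langle y\rangle^{-\rho p}dy<\infty.$$

So (13) holds here too.

**Step 6: the case $1/2\le\theta<1/p$ and $A=B$.** Put $\delta=1-\theta p>0$ and $m_j=\mathbb E|w(\psi_{j0})|^p$. We must show that $(N_j^{-\delta}S_j)\in\ell^{q/p}$ almost surely.

We have $h\le2^dN_i$ on $(a_{i+1},a_i)$, and $h(r)\lesssim1\wedge r^{-2}$ for $r>a_0$. Lemma 4(a) therefore gives

$$m_j\lesssim a_j^p+\frac1{N_j}\int_{a_j}^\infty r^{p-1}h(r)\,dr\lesssim\frac1{N_j}\Big(1+\sum_{i\le j}N_ia_i^p\Big).$$

Consequently,

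$$N_j^{1-\delta}m_j\lesssim N_j^{-\delta}+\sum_{i\le j}(N_i/N_j)^\delta(N_i^\theta a_i)^p.$$

By Lemma 5, $((N_i^\theta a_i)^p)_i\in\ell^{q/p}$. Convolution with a geometrically decreasing sequence preserves $\ell^a$ for every $0<a\le\infty$. Hence $(N_j^{1-\delta}m_j)\in\ell^{q/p}$, and (11) gives $(N_j^{-\delta}\mathbb ES_j)\in\ell^{q/p}$.

To control the fluctuations, use $|x|^{2p}\le|x|^p+x^4$. By (3), $\mathbb E|w(\psi_{j0})|^4\lesssim1/N_j$. Thus

$$\operatorname{Var}S_j\lesssim N_jm_j+1\lesssim N_j^\delta.$$

By Chebyshev and Borel–Cantelli, almost surely $|S_j-\mathbb ES_j|\le N_j^{3\delta/4}$ for all large $j$. Therefore $(N_j^{-\delta}S_j)\in\ell^{q/p}$. This proves part (b).

**Step 7: local spaces.** Return to a general triplet, and assume only (J) and (S). The noise $w-w^{>1}$ is either constant or satisfies (J), (S) and (G) for any $\rho>d/p$. Hence it lies in $A^s_{p,q,\rm loc}$.

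Locally, $w^{>1}$ is a finite sum of point masses. By (2), each lies in $B^{d/p-d}_{p,\infty}$. If $\nu\ne0$, this space is contained in $A^s_{p,q}$ by (J) and (E1). This proves part (a). ∎

## 6. Proofs of Theorem 1 and Corollary 3

The norm of $\mathcal S'_{m,\rho}$ is a supremum over countably many test functions, so the event in Theorem 1 is measurable.

By Leibniz's rule, $u\in\mathcal S'_{m,\rho}$ if and only if $v=\langle\cdot\rangle^{-\rho}u\in\mathcal S'_{m,0}$. By the Hahn–Banach and Riesz theorems, this means that $v=\sum_{|\eta|\le m}\partial^\eta\mu_\eta$ for finite signed measures $\mu_\eta$. We have continuous embeddings

$$F^{-m}_{1,2}(\rho)\hookrightarrow\mathcal S'_{m,\rho}\hookrightarrow B^{-m}_{1,\infty}(\rho).\tag{14}$$

The second holds because finite measures lie in $B^0_{1,\infty}$. For the first, write $v=(1-\Delta)^mg$ with $g\in F^m_{1,2}$. Then $v$ is a linear combination of the terms $\partial^\eta(\partial^\eta g)$ with $|\eta|\le m$. Each $\partial^\eta g$ lies in $F^0_{1,2}$, which is the local Hardy space and embeds in $L^1$ [T1, §§2.3.8, 2.5.8].

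For $m\le d/2$, put $\theta=1-m/d$ and $\alpha=1/\theta$. By Fubini's theorem, condition 2 of Theorem 1 is then exactly $\mathsf F(\alpha,2)$.

**Sufficiency.** For $m\ge1$, Theorem 2 gives $w\in F^{-m}_{1,2}(\rho)$ almost surely, and (14) applies.

For $m=0$, the noise is a constant plus $\sum_ix_i\delta_{y_i}$. We have $\sum_i|x_i|\langle y_i\rangle^{-\rho}<\infty$ almost surely: the small jumps contribute a finite mean, and the large jumps are covered by (12) with $p=1$. Thus $w\in\mathcal S'_{0,\rho}$.

**Necessity.** Suppose $\mathbb P(w\in\mathcal S'_{m,\rho})>0$. Condition 1 follows from (14) and Theorem 2. For condition 2, assume $m\le d/2$ and symmetrize as in Section 4.

Choose a nonzero $f\in C_c^\infty((1,2)^d)$ with $\int f=0$. For $y\in[0,1]^d$, put

$$X_j(y)=N_j^\theta\,w\big(f(2^j(\cdot-y))\big).$$

For fixed $y$, these variables are independent, because the test functions have disjoint supports. On the event $\{w\in\mathcal S'_{m,\rho}\}$, we can write $w=\sum_{|\eta|\le m}\partial^\eta\mu_\eta$ near $[0,3]^d$, with finite measures $\mu_\eta$. Then

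$$X_j(y)=\sum_{|\eta|\le m}(-1)^{|\eta|}2^{j(|\eta|-m)}\int2^{jd}(\partial^\eta f)(2^j(z-y))\,\mu_\eta(dz).$$

We use the weak-type Littlewood–Paley inequality [G, Theorem 6.1.2]. For $g\in C_c^\infty$ with $\int g=0$ and $g_j=2^{jd}g(2^j\cdot)$, it states that

$$\Big|\Big\{\Big(\sum_j|g_j*H|^2\Big)^{1/2}>t\Big\}\Big|\le\frac{C_g\|H\|_{L^1}}t.$$

It extends to finite measures by mollification and Fatou's lemma. Every $\partial^\eta f$ has integral zero. Hence, on our event, $(X_j(y))_j\in\ell^2$ for almost every $y\in[0,1]^d$.

By Fubini's theorem, this happens with positive probability for some fixed $y$. Proposition 8(a) gives $\mathsf F(\alpha,2)$, which is condition 2.

**The orthant.** Let $w_+(f)=w(f\mathbf 1_{\mathbb R^d_+})$. The full noise is a sum of $2^d$ independent reflected copies of $w_+$. If $w_+\in\mathcal S'_{m,\rho}$ with positive probability, the same is therefore true of $w$. So the conditions are necessary.

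Conversely, assume the conditions. For $m=0$, the argument above applies unchanged. For $m\ge1$, the drift and large jumps of $w_+$ lie in $\mathcal S'_{0,\rho}$, by $\rho>d$ and (12). Steps 4 and 5 with $p=1$, together with (14), give $\mathbb E\|w^{\le1}\|_{\mathcal S'_{m,\rho}}<\infty$.

For each test function $\varphi$, the variable $w_+^{\le1}(\varphi)$ is the conditional expectation of $w^{\le1}(\varphi)$ given $W$ and $\Pi$ on the orthant. Taking a countable supremum gives

$$\mathbb E\|w_+^{\le1}\|_{\mathcal S'_{m,\rho}}\le\mathbb E\|w^{\le1}\|_{\mathcal S'_{m,\rho}}<\infty.$$

This proves Theorem 1. ∎

**Proof of Corollary 3.** If $\beta<a<\alpha\le2$, then $\sigma=0$, and $T(r)\lesssim r^{-a}$ and $V(r)\lesssim r^{2-a}$ on $(0,1)$. So $\mathsf B(\alpha,p)$ holds. Conversely, if $\alpha<2$ and $\mathsf B(\alpha,p)$ holds, then $\sigma=0$ and, by monotonicity, $T(r)=O(r^{-\alpha})$. Hence $\beta\le\alpha$.

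Combining these facts with (J) gives the formula for $\tau_p$. The infimum of the $\rho$ satisfying (G) is $d/\min(p,p_{\max})$, which gives $\rho_p$. Since the spaces are nested, it suffices to apply Theorem 2 to rational $s$ and $\rho$. ∎
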